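\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mytheorem}{Theorem}[subsection]
\newtheorem{lemma}[mytheorem]{Lemma}
\newtheorem{proposition}[mytheorem]{Proposition}
\newtheorem{corollary}[mytheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[mytheorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\QZ}{\QQ_p/\ZZ_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\longrightarrow}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
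\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[The Iwasawa Main Conjecture over function fields]
{A short proof of the Iwasawa Main Conjecture\\
for abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Main Conjecture established by Lai, Longhi, Tan
and Trihan, with all its explicit factors. It covers:
\begin{enumerate}
\item a constant ordinary abelian variety in any $\ZZ_p^d$-tower with finite
ramification locus;
\item a semistable abelian variety in the constant $\ZZ_p$-tower.
\end{enumerate}
In the first case the dual Selmer group is, up to a pseudo-null module, the
cokernel of a square matrix whose determinant is computed by the classical
theory of curves. No algebraic functional equation, main conjecture for class
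groups or descent theorem is used. In the second case we start, as earlier
proofs do, from the work of Kato and Trihan, and one determinant gives both the
torsion property and the characteristic element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
Let $K$ be the function field of a smooth, projective, geometrically connected
curve $C$ of genus $\kappa$ over a field $\FF$ with $q=p^a$ elements, where $p$
is any prime. Let $A/K$ be an abelian variety of dimension $g$. Consider an
extension $L/K$ with Galois group $\Gamma\simeq\ZZ_p^d$, $d\geq1$, whose
ramification locus $S$ is finite. Put $\La:=\ZZ_p[[\Gamma]]$, with fraction
field $Q(\La)$ and with the involution $\sharp$ given by
$\gamma\mapsto\gamma^{-1}$. We are concerned with two situations:
\begin{itemize}
\item[(a)] $A$ comes from an ordinary abelian variety over $\FF$;
\item[(b)] $A$ is semistable and $L$ is the arithmetic (that is, constant)
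$\ZZ_p$-extension.
\end{itemize}
Write $X_p(A/L)$ for the Pontryagin dual of $\Sel_{p^\infty}(A/L)$ and $c_{A/L}$
for a generator of its characteristic ideal, with $c_{A/L}=0$ if the module is
not torsion. Let $T=S$ in case (a). In case (b) let $T=Z$, the set of places of
bad reduction. For $v\notin S$ let $[v]\in\Gamma$ be the arithmetic Frobenius.
For a continuous character $\omega\colon\Gamma\to\CC^\times$ put
\[
L_T(A,\omega,s):=\prod_{v\notin T}P_v\big(\omega([v])\,q^{-s\deg v}\big)^{-1},
\qquad P_v(x):=\det(1-x\,\mathrm{Frob}_v\mid T_\ell A).
\]
The following is the main theorem of Lai, Longhi, Tan and Trihan
\cite[Theorem 1.1]{LLTT}. Our purpose is to prove it by a simpler route.

\begin{theorem}\label{t:main}
In cases {\rm(a)} and {\rm(b)} the $\La$-module $X_p(A/L)$ is finitely generated.
There is an element $\cL_{A/L}\in Q(\La)$, defined at every continuous character
$\omega\colon\Gamma\to\CC^\times$, such that
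\[
\omega(\cL_{A/L})=*_{A,T,\omega}\cdot L_T(A,\omega,1)
\qquad\text{and}\qquad
\cL_{A/L}\equiv\star_{A,L}\cdot c_{A/L}\mod\La^\times,
\]
where $*_{A,T,\omega}$ and $\star_{A,L}$ are given by Theorems \ref{t:a} and
\ref{t:b}.
\end{theorem}

\subsubsection{The constant ordinary case}
We fix embeddings of $\bar\QQ$ in $\CC$, $\bar\QQ_p$ and $\bar\QQ_\ell$, for a
prime $\ell\ne p$. The Frobenius eigenvalues of $A$ are $\alpha_i$ and
$q/\alpha_i$, $1\le i\le g$, with the $\alpha_i$ units at $p$. If $S=\emptyset$,
then $L$ is arithmetic, because the class number of $K$ is finite. In that case
let $\Fr_q\in\Gamma$ be the Frobenius and set $\epsilon=1$; otherwise set
$\epsilon=0$. The Stickelberger series is
\[
\Theta(u):=(1-\Fr_qu)^{\epsilon}\prod_{v\notin S}(1-[v]u^{\deg v})^{-1}
\in\La[[u]].
\]
Let $S_\omega$ be the ramification locus of $\omega$ and $d_\omega$ the degree of
its conductor. Let $L(\omega,u)$ be its Dirichlet $L$-function in the variable
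$u=q^{-s}$, and $\tau(\omega)$ the normalized Gauss sum in the functional
equation \cite[Ch.~VII]{We}
\begin{equation}\label{e:fe}
L(\omega^{-1},u)=\tau(\omega)\,(q^{1/2}u)^{2\kappa-2+d_\omega}\,L(\omega,1/qu).
\end{equation}

\begin{theorem}\label{t:a}
In case {\rm(a)} the series $\Theta(\alpha_i^{-1})$ converge, and Theorem
\ref{t:main} holds with
\[
\cL_{A/L}=\prod_{i=1}^g\Theta(\alpha_i^{-1})\,\Theta(\alpha_i^{-1})^\sharp\in\La,
\qquad \star_{A,L}=1,
\]
\begin{multline*}
*_{A,S,\omega}=\prod_{i=1}^g\Big(\tau(\omega)
\big(q^{1/2}\alpha_i^{-1}\big)^{2\kappa-2+d_\omega}\,
\omega\big((1-\alpha_i^{-1}\Fr_q)(1-\alpha_i^{-1}\Fr_q^{-1})\big)^{\epsilon}\\
\times\prod_{v\in S-S_\omega}
\frac{1-\omega([v])^{-1}\alpha_i^{-\deg v}}
{1-\omega([v])(\alpha_i/q)^{\deg v}}\Big).
\end{multline*}
\end{theorem}

\subsubsection{The semistable case}
Let $\A/C$ be the N\'eron model and put $\delta:=-\deg\Lie(\A)$. For $v\in Z$ let
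$\beta_{v,1},\dots,\beta_{v,2g(v)}$ be the Frobenius eigenvalues of the abelian
part of the fibre $\A_v^0$. Let $\zeta_1,\dots,\zeta_l$ be the eigenvalues of
$\Fr_q$ on the Tate module of $A(L)[p^\infty]$, and put
$\eta:=\prod_i(1-\zeta_i^{-1}\Fr_q)$. Finally, let
$L_Z(t):=\prod_{v\notin Z}P_v(t^{\deg v})^{-1}$, which is a rational function
of $t$.

\begin{theorem}\label{t:b}
In case {\rm(b)} the module $X_p(A/L)$ is torsion, and Theorem \ref{t:main} holds
with $\cL_{A/L}=L_Z(q^{-1}\Fr_q)$, $*_{A,Z,\omega}=1$ and
\[
\star_{A,L}=\frac{q^{-\delta-g(\deg Z+\kappa-1)}}{\eta\,\eta^\sharp}
\prod_{v\in Z}\prod_{j=1}^{2g(v)}(\beta_{v,j}-[v]).
\]
\end{theorem}

These are the factors of \cite{LLTT}, up to a choice between arithmetic and
geometric Frobenius which is explained in Remark \ref{r:norm}.

\subsection{A closer look at the proof}
The two cases were published in \cite{LLTTa} and \cite{LLTTb}. Trihan and
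Vauclair \cite{TV1} extended (b) to certain unramified $p$-adic Lie towers when
$\mu=0$. Tan, Trihan and Tsoi \cite{TTT} treat ordinary semistable elliptic
curves in ramified towers, under a hypothesis on $\mu$-invariants.

\subsubsection{Part \ref{p:a}: case {\rm(a)}}
The proof in \cite{LLTT,LLTTa} first enlarges $L$ so that it contains the
arithmetic extension, and splits $X_p(A/L)$ in two. One half is computed by
Crew's main conjecture for class groups \cite{Cr87}. The other is reached by an
algebraic functional equation, which rests on the theory of $\Gamma$-systems, the
Cassels--Tate and height pairings, a control theorem and the finiteness of
Tate--Shafarevich groups. Tan's specialization formula \cite{Tan} then leads back
to $L$.

We use none of this. We remove $S$ from the curve and extend the constants to
$\bar\FF$. We take cohomology with compact support for the \'etale part of
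$A[p^\infty]$, and cohomology without supports for its multiplicative part. Both
live in degree one, so both give free $\La$-modules. The Selmer group differs
from the Frobenius invariants by a term with pseudo-null dual. Hence $c_{A/L}$ is
a determinant, whether or not it vanishes.

Freeness results of this kind go back to Mazur--Wiles \cite{MW}, Crew \cite{Cr84}
and Nakajima \cite{Na}. The closest are those of Greither--Popescu \cite{GP} and
Bley--Popescu \cite{BP} on Picard $1$-motives, and of Cais \cite{Ca} on the
\'etale and multiplicative parts of generalized Jacobians in totally ramified
towers. Cais also has the analogue of our isomorphism \eqref{e:limit}. Likewise,
Proposition \ref{p:det} is a variant of results in \cite{Cr87,GP,BP}. We prove
what we need directly. The new point is that these two free modules already
compute both halves of the Selmer group.

\subsubsection{Part \ref{p:b}: case {\rm(b)}}
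Here the gain is more modest. Like \cite{LLTT,LLTTb,TV1}, we rely on the
Kato--Trihan description \cite{KT} of Selmer groups over the finite layers, and
we compare $\one-\varphi$ with $\one$. We compute their relative determinant at
the outset. It is a polynomial in $\Fr_q$ with constant term $1$, so no separate
proof of the torsion property is needed. Interpolation becomes a substitution,
with no twisted isocrystals or K\"unneth formula. (That $\cL_{A/L}$ is rational in
$\Fr_q$ is noted a posteriori in \cite{LLTT} and used in \cite[\S4]{LLSTT}.) The
terms of $\star_{A,L}$ are computed directly, without \cite{Tan} or Haar measures.

The two parts are independent of each other. The general functional equation
\cite[Theorem 1.2]{LLTT} is neither used nor reproved.

\section{Settings}

\subsection{Notation}
Let $k$ be an algebraic closure of $\FF$ and $\Fr\in\Gal(k/\FF)$ the $q$th power
map. A bar over an $\FF$-scheme denotes base change to $k$. Put
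$\Gamma^{(n)}:=\Gamma^{p^n}$, $\Gamma_n:=\Gamma/\Gamma^{(n)}$ and
$K_n:=L^{\Gamma^{(n)}}$. The group $\Sel_{p^\infty}(A/L)$ is the direct limit of
the groups
\[
\Sel_{p^\infty}(A/K_n):=\Ker\Big(\coh^1_\fl(K_n,A[p^\infty])\lr
\prod_w\coh^1(K_{n,w},A)\Big).
\]
We write $x\doteq y$ if $x=uy$ for a unit $u$ of $\cO[[\Gamma]]$, where $\cO$ is
the ring of integers of a large enough finite extension of $\QQ_p$. If
$x,y\in Q(\La)$, we may take $u\in\La^\times$, since
$\cO[[\Gamma]]\cap Q(\La)=\La$.

\subsection{Iwasawa modules}
Let $D$ be a discrete $p$-primary $\La$-module. All operators, including those
from $\La$, act on its Pontryagin dual $D^\vee$ by transposition. (The
contragredient action gives the same $c_{A/L}$; see Corollary \ref{c:sym}.) If
$D^\vee$ is finitely generated, $c(D)$ denotes its characteristic element.

Let $f\colon P\to P'$ be a map of finitely generated $\La$-modules which is
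bijective over $Q(\La)$. We write $\ind(f)$ for the characteristic element of
$\Coker f$ divided by that of $\Ker f$. The next lemma is standard; its second
part is also used in \cite{LLTT}.

\begin{lemma}\label{l:ind}
{\rm(1)} If $f$ is any endomorphism of $\La^r$, then $\det f$ is a characteristic
element of $\Coker f$.

{\rm(2)} If $f,h\colon P\to P'$ are bijective over $Q(\La)$, then
$\ind(f)/\ind(h)\doteq\det_{Q(\La)}(fh^{-1})$.
\end{lemma}

\begin{proof}
(1) If $\det f=0$, the cokernel is not torsion. Otherwise localize at each prime
of height one and use elementary divisors.

(2) By the kernel--cokernel sequence, $\ind$ is multiplicative under composition.
Choose $i\colon\La^r\to P$ and $i'\colon P'\to\La^r$ bijective over $Q(\La)$. By
(1), $\ind(f)/\ind(h)\doteq\det(i'fi)/\det(i'hi)=\det(fh^{-1})$.
\end{proof}

Let $k_\infty=\bigcup k_n$ be the $\ZZ_p$-extension of $\FF$. Suppose that
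$L=Kk_\infty$. Recall that a $\La$-module $P$ which is finitely generated over
$\ZZ_p$ has characteristic element $f(\Fr_q)$, where $f$ is the characteristic
polynomial of $\Fr_q$ on $P\otimes\QQ_p$.

\begin{lemma}\label{l:const}
Let $L=Kk_\infty$. Let $B$ be a discrete $p$-primary $\Gal(k/\FF)$-module,
cofinitely generated over $\ZZ_p$, and let $f$ be the characteristic polynomial
of $\Fr$ on $T_pB$. Then $c(B^{\Gal(k/k_\infty)})\doteq f(\Fr_q)$.
\end{lemma}

\begin{proof}
The order of $\Gal(k/k_\infty)$ is prime to $p$, so
$B=B^{\Gal(k/k_\infty)}\oplus B'$. Write $f=f_0f'$ accordingly; the first summand
has characteristic element $f_0(\Fr_q)$. No non-zero element of $B'$ is fixed by
$\Fr$, and $T_pB'/p$ embeds in $B'$. Hence $f'(1)\in\ZZ_p^\times$ and
$f'(\Fr_q)\in\La^\times$.
\end{proof}

\part{Constant ordinary abelian varieties}\label{p:a}

\section{The Frobenius action on two free modules}\label{s:free}

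In this section $S\neq\emptyset$. The variety $A$ plays no role yet.

\subsection{Cohomology of the open curves}
Let $C_n$ be the smooth projective curve with function field $K_n$, viewed over
$\FF$. Let $S_n\subset C_n$ be the set of points above $S$ and put
$U_n:=C_n-S_n$. The curve $\bar C_n$ may be disconnected, but each of its
components meets $\bar S_n$. Let $J_n:=\Pic^0_{C_n/\FF}$. For every prime $r$,
including $p$, write $T_rJ_n$ for the Tate module of $J_n(k)$. Let $\Div_n$ be the
group of divisors supported on $\bar S_n$ and of degree zero on each component.
Define
\[
H_n^+:=\coh^1_c(\bar U_n,\QZ),\qquad
H_n^-:=\coh^1_\fl(\bar U_n,\mu_{p^\infty}),\qquad
H^\pm:=\varinjlim_nH_n^\pm .
\]
Here $\coh_c^i$ is \'etale cohomology of the extension by zero along
$j\colon\bar U_n\to\bar C_n$. There are exact sequences of
$\Gamma_n\times\Gal(k/\FF)$-modules
\begin{gather}
0\lr\Hom(\Div_n,\QZ)\lr H_n^+\lr\Hom(T_pJ_n,\QZ)\lr0,\label{e:plus}\\
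0\lr J_n(k)[p^\infty]\lr H_n^-\lr\Div_n\otimes\QZ\lr0.\label{e:minus}
\end{gather}
The first is the cohomology sequence of the pair $(\bar C_n,\bar S_n)$, in which
$\coh^1(\bar C_n,\QZ)=\Hom(T_pJ_n,\QZ)$. The second is Kummer theory. A class in
$\coh^1_\fl(\bar U_n,\mu_{p^m})$ is a function, modulo $p^m$th powers, whose
divisor on $\bar U_n$ is divisible by $p^m$, and we send it to its divisor modulo
$p^m$. The kernel is $\coh^1_\fl(\bar C_n,\mu_{p^m})=J_n(k)[p^m]$. The image is
$\Div_n/p^m$, because $J_n(k)$ is divisible.

The inertia group of each $v\in S$ is a non-trivial subgroup of $\ZZ_p^d$, hence
infinite. So an element of $\Div_n$ becomes divisible by any given power of $p$
when it is pulled back far enough. Thus $\varinjlim\Div_n\otimes\QZ=0$, and
\eqref{e:minus} gives
\begin{equation}\label{e:limit}
H^-=\varinjlim_n\coh^1_\fl(\bar C_n,\mu_{p^\infty}).
\end{equation}

\begin{lemma}\label{l:free}
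The modules $P^\pm:=(H^\pm)^\vee$ are free of finite rank over $\La$, and
$(H^\pm)^{\Gamma^{(n)}}=H_n^\pm$.
\end{lemma}

\begin{proof}
The coverings $\bar U_m\to\bar U_n$ are \'etale and Galois, so both theories have
a Hochschild--Serre spectral sequence. (For compact supports, note that the
direct image of $j_!\QZ$ from $\bar C_m$ to $\bar C_n$ has induced stalks, and
that its invariants are $j_!\QZ$.)

Both theories vanish in degree $0$, since $\bar U_n$ is reduced and has no proper
component. They also vanish in degree $2$. Indeed
$\coh^2_c(\bar U_n,\QZ)=\coh^2(\bar C_n,\QZ)=0$ by Artin--Schreier theory, and
$\coh^2_\fl(\bar U_n,\mu_{p^\infty})=0$ because $\Pic(\bar U_n)$ is divisible and
$\mathrm{Br}(\bar U_n)=0$ by Tsen's theorem. Passing to the limit over $m$, we get
$(H^\pm)^{\Gamma^{(n)}}=H_n^\pm$ and $\coh^1(\Gamma,H^\pm)=0$.

By \eqref{e:plus} and \eqref{e:minus}, $H_0^\pm$ is divisible of finite corank
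$r$. Dually, $(P^\pm)_\Gamma\simeq\ZZ_p^r$ and $\coh_1(\Gamma,P^\pm)=0$.
Nakayama's lemma gives a surjection $\La^r\to P^\pm$ which is bijective on
coinvariants. Its kernel has trivial coinvariants, and so is zero.
\end{proof}

\subsection{Determinants and the Stickelberger series}
Consider the following polynomials in $\La[u]$:
\[
d^+(u):={\det}_\La(1-u\Fr^{-1}\mid P^+),\qquad
d^-(u):={\det}_\La(1-u\Fr\mid P^-)^\sharp .
\]
Let $L_S(\omega,u)$ be $L(\omega,u)$ without its Euler factors at $S$.

\begin{proposition}\label{p:det}
For $x\in\cO$ the series $\Theta(x)$ converges in $\cO[[\Gamma]]$, and
\[
\Theta(x)\doteq d^+(x)\doteq d^-(x).
\]
Moreover $\omega(\Theta(x))=L_S(\omega,x)$ for every character $\omega$ of finite
order.
\end{proposition}

\begin{proof}
Let $\omega$ be a character of $\Gamma_n$. For a prime $r\in\{\ell,p\}$ let
$E_r(u)$ be the determinant of $1-u\Fr$ on the $\omega^{-1}$-eigenspace of
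\[
(T_rJ_n\otimes\bar\QQ_r)\oplus(\Div_n\otimes\bar\QQ_r).
\]
By Lemma \ref{l:free}, $P^\pm\otimes_{\La,\omega}\bar\QQ_p$ is dual to the
$\omega$-eigenspace of $T_pH_n^\pm\otimes\bar\QQ_p$, and similarly for
$\omega^{-1}$. Hence \eqref{e:plus} and \eqref{e:minus} give
\[
\omega(d^+(u))=\omega(d^-(u))=E_p(u).
\]
On the other hand, the Grothendieck--Lefschetz formula for $\bar U_n$ reads
\[
L_S(\omega,u)=E_\ell(u)\,(1-q\,\omega(\Fr)u)^{-e},
\]
where $e=1$ if $\omega$ comes from $\Gal(k/\FF)$ and $e=0$ otherwise (compare
\cite[Ch.~V]{Ta}). The numerator comes from $\coh^1_c$, by the $\ell$-adic version
of \eqref{e:plus}, and the denominator from $\coh^2_c$.

We claim that $E_\ell/E_p$ is a product of factors $1-\beta u$ with
$|\beta|_p<1$. The contributions of $\Div_n$ cancel. On $J_n(k)$ the element $\Fr$
acts as the Frobenius endomorphism $\pi$. An endomorphism of an abelian variety
has the same trace on $T_\ell$ as on the Dieudonn\'e module \cite[Ch.~V]{De}. Apply
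this to $\gamma\pi^m$, for $\gamma\in\Gamma_n$ and $m\geq0$, and average against
$\omega(\gamma)$. It follows that $\pi$ has the same eigenvalues on the
$\omega^{-1}$-parts of $T_\ell J_n$ and of the covariant Dieudonn\'e module of
$\bar J_n$. The latter module is the sum of its \'etale part
$T_pJ_n\otimes W(k)$, where $\pi$ is invertible, and its connected part, where
$\pi$ is topologically nilpotent. This proves the claim.

Now write $R(u):=\Theta(u)/d^\pm(u)=1+\sum_{j\geq1}r_ju^j\in\La[[u]]$. We have
shown that each $\omega(R(u))$ is a finite product of factors
$(1-\beta u)^{\pm1}$ with $|\beta|_p<1$. Hence $\omega(r_j)\to0$ for each
$\omega$. So $r_j\to0$ in every $\ZZ_p[\Gamma_n]$, which means that $r_j\to0$ in
$\La$. Taking $\omega=1$ shows that every $r_j$ lies in the maximal ideal of $\La$.
Therefore $R(x)$ converges to a unit, and $\Theta(x)=R(x)d^\pm(x)$. The last
assertion holds because $\omega(\Theta(u))$ is the Taylor series of
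$L_S(\omega,u)$, which has no pole with $|u|_p\leq1$.
\end{proof}

\section{The Main Conjecture for constant abelian varieties}

\subsection{The Selmer group}
As $A$ has good reduction everywhere, restriction to the generic point identifies
$\coh^1(C_n,A)$ with the Tate--Shafarevich group of $A/K_n$
\cite[Lemma II.5.5]{Mi}. The Kummer sequences on $C_n$ and over $K_n$ then give
\begin{equation}\label{e:sel}
\Sel_{p^\infty}(A/K_n)=\coh^1_\fl(C_n,A[p^\infty]).
\end{equation}
Since $A$ is ordinary and $\FF$ is perfect, $A[p^\infty]=G^+\times G^-$ with $G^+$
\'etale and $G^-$ multiplicative. (These two facts are also the starting point of
\cite[\S3]{OT}.) Over $k$ we have
\[
G^+=T^+\otimes\QZ,\qquad G^-=T^-\otimes\mu_{p^\infty},
\]
where $T^+=T_pA(k)$, $T^-=\Hom(T_pA^t(k),\ZZ_p)$ and $A^t$ is the dual variety.
The eigenvalues of $\Fr$ on $T^\pm$ are the $\alpha_i^{\pm1}$, because $A^t$ is
isogenous to $A$.

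\begin{proposition}\label{p:sel}
Suppose $S\ne\emptyset$. Then $X_p(A/L)$ embeds, with pseudo-null cokernel, in the
dual of $(H^+\otimes T^+)^{\Fr}\oplus(H^-\otimes T^-)^{\Fr}$.
\end{proposition}

\begin{proof}
We have $\coh^0(\bar C_n,G^-)=0$ and $\coh^0_c(\bar U_n,G^+)=0$. So the
Hochschild--Serre sequence for $k/\FF$, together with \eqref{e:limit}, gives
\[
\varinjlim\coh^1_\fl(C_n,G^-)=(H^-\otimes T^-)^{\Fr},\qquad
\varinjlim\coh^1_c(U_n,G^+)=(H^+\otimes T^+)^{\Fr}.
\]
Write $\FF_w$ for the residue field at $w$ and consider the exact sequence
\[
\bigoplus_{w\in S_n}G^+(\FF_w)\lr\coh^1_c(U_n,G^+)\lr\coh^1(C_n,G^+)\lr
\bigoplus_{w\in S_n}\coh^1(\FF_w,G^+).
\]
No $\alpha_i$ is a root of unity, so $\Fr^m-1$ is surjective on $G^+(k)$ for all
$m\geq1$, and the last term vanishes. By \eqref{e:sel}, it is now enough to show
that for each $v\in S$ the module
$B_v:=\varinjlim_n\bigoplus_{w|v}G^+(\FF_w)$ is killed by two coprime elements
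of $\La$.

Choose $\gamma\neq1$ in the inertia group of $v$, and a Frobenius element
$\sigma_v$ in the decomposition group. Both fix every $w|v$. On $G^+(\FF_w)$ they
act as $1$ and as $\Fr^{\deg v}$ respectively. Hence $B_v$ is killed by $\gamma-1$
and by $b:=\prod_i(\sigma_v-\alpha_i^{\deg v})$. No character of finite order
vanishes on $b$, and such characters separate the elements of
$\La/(\gamma-1)=\ZZ_p[[\Gamma/\gamma^{\ZZ_p}]]$. So $b$ is not a zero divisor
modulo $\gamma-1$, and the two elements are coprime.
\end{proof}

\subsection{Proof of the Main Conjecture}

\begin{proof}[{\bf Proof of Theorem \ref{t:a}}]
Suppose first that $S\neq\emptyset$. By Lemma \ref{l:free}, the dual of
$(H^\pm\otimes T^\pm)^{\Fr}$ is the cokernel of $1-\Fr^{\mp1}$ on the free module
$P^\pm\otimes\Hom(T^\pm,\ZZ_p)$. Triangularize $\Fr$ on $T^\pm$ over $\cO$. The
two determinants are then $\prod_id^+(\alpha_i^{-1})$ and
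$\prod_id^-(\alpha_i^{-1})^\sharp$. By Proposition \ref{p:sel}, $X_p(A/L)$ is
finitely generated, and Lemma \ref{l:ind}(1) and Proposition \ref{p:det} give
\[
c_{A/L}\doteq\prod_{i=1}^g\Theta(\alpha_i^{-1})\,\Theta(\alpha_i^{-1})^\sharp .
\]
This includes the case where both sides are zero. The product lies in $\La$
because $\Gal(\bar\QQ_p/\QQ_p)$ permutes the $\alpha_i$.

Now suppose that $S=\emptyset$. Let $\prod_\rho(1-\rho u)$ be the numerator of the
zeta function of $C$. Then
$\Theta(u)=\prod_\rho(1-\rho\Fr_qu)/(1-q\Fr_qu)$. This converges on $\cO$, and
\[
\Theta(\alpha_i^{-1})\,\Theta(\alpha_i^{-1})^\sharp\doteq
\prod_{|\rho|_p=1}(\Fr_q-\alpha_i/\rho)(\Fr_q-\rho/\alpha_i).
\]
As $\Gal(k/k_\infty)$ has order prime to $p$, \eqref{e:sel} identifies
$\Sel_{p^\infty}(A/L)$ with the $\Gal(k/k_\infty)$-invariants of
\[
\coh^1_\fl(\bar C,A[p^\infty])=\big(\Hom(T_pJ_0,\QZ)\otimes T^+\big)\oplus
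\big(J_0(k)[p^\infty]\otimes T^-\big),
\]
where $J_0$ is the Jacobian of $C$. The eigenvalues of $\Fr$ on the Tate module of
this group are the $\alpha_i/\rho$ and $\rho/\alpha_i$ with $|\rho|_p=1$. So Lemma
\ref{l:const} gives the same formula for $c_{A/L}$.

The interpolation formula is a direct calculation, as in \cite{LLTT}. In both
cases
\[
\omega(\Theta(\alpha_i^{-1}))
=(1-\omega(\Fr_q)\alpha_i^{-1})^\epsilon L_S(\omega,\alpha_i^{-1}),
\]
and $\omega(\lambda^\sharp)=\omega^{-1}(\lambda)$. The Euler products show that
\[
L_S(A,\omega,1)=\prod_{i=1}^gL_S(\omega,\alpha_i^{-1})\,L_S(\omega,\alpha_i/q).
\]
The arguments have complex absolute value $q^{-1/2}$, so they are not poles. By
\eqref{e:fe},
\begin{multline*}
L_S(\omega^{-1},\alpha_i^{-1})=
\tau(\omega)\big(q^{1/2}\alpha_i^{-1}\big)^{2\kappa-2+d_\omega}\,
L_S(\omega,\alpha_i/q)\\
\times\prod_{v\in S-S_\omega}\frac{1-\omega([v])^{-1}\alpha_i^{-\deg v}}
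{1-\omega([v])(\alpha_i/q)^{\deg v}} .
\end{multline*}
Multiplying over $i$ gives $\omega(\cL_{A/L})=*_{A,S,\omega}L_S(A,\omega,1)$.
\end{proof}

\part{The arithmetic $\ZZ_p$-extension}\label{p:b}

From now on $A$ is semistable and $L=Kk_\infty$. Put $W_n:=W(k_n)$, $W:=W_0$ and
$W_\infty:=\bigcup W_n$. Let $\sigma$ be the Witt vector Frobenius, so that
$\sigma^a=\Fr_q$. We define $\cL_{A/L}:=L_Z(q^{-1}\Fr_q)$.

\section{Syntomic cohomology}

\subsection{The results of Kato and Trihan}
Let $D$ be the log Dieudonn\'e crystal of $A$ and $D^0$ the kernel of
$D\to\Lie(\A)$. Let $M_1^i$ and $M_2^i$ be the log crystalline cohomology groups
of $D^0(-Z)$ and $D(-Z)$ on $C/W$, with coefficients in $\QZ$. The inclusion
induces a $W$-linear map $\one\colon M_1^i\to M_2^i$. The divided Frobenius
induces a $\sigma$-linear map $\varphi\colon M_1^i\to M_2^i$. Let $N_n^i$ be the
corresponding syntomic cohomology of $C\otimes k_n$. We use only the following
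properties, all of which concern finite layers.

\begin{mytheorem}[{\cite[\S\S2.5, 3.2, 3.3, Proposition 5.13]{KT}}]\label{t:KT}
The groups $M_j^i$ and $N_n^i$ vanish unless $0\le i\le2$, and the following hold.
\begin{enumerate}
\item The $M_j^i$ are cofinitely generated torsion $W$-modules, and there is an
exact sequence of $W$-modules
\[
\cdots\lr\coh^i(C,\Lie(\A)(-Z))\lr M_1^i\xrightarrow{\ \one\ }M_2^i\lr\cdots.
\]
\item Let $\Phi$ be the endomorphism $\varphi^\vee(\one^\vee)^{-1}$ of
$V^i:=(M_1^i)^\vee[1/p]$, and put
$Q_i(t):=\det_{W[1/p]}(1-t\Phi^a\mid V^i)$. Then
\[
L_Z(t/q)=Q_1(t)\,Q_0(t)^{-1}Q_2(t)^{-1}.
\]
\item There are exact sequences, $\Gamma$-equivariant and compatible with
restriction as $n$ varies,
\[
\cdots\lr N_n^i\lr M_1^i\otimes_WW_n
\xrightarrow{\ \one\otimes1-\varphi\otimes\sigma\ }M_2^i\otimes_WW_n\lr\cdots,
\]
\begin{multline*}
0\lr N_n^0\lr A(K_n)[p^\infty]\lr
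\bigoplus_{v\in Z}\A(\FF_v\otimes_\FF k_n)[p^\infty]\\
\lr N_n^1\lr\Sel_{p^\infty}(A/K_n)\lr0.
\end{multline*}
\item There is a perfect $\Gamma$-invariant pairing between $N_n^2$ and
$\Sel_{\ZZ_p}(A^t/K_n):=\varprojlim_m\Sel_{p^m}(A^t/K_n)$, under which restriction
is dual to corestriction.
\end{enumerate}
\end{mytheorem}

In (2), $V^i$ is the dual of the rigid cohomology with compact support of $D$ on
$C-Z$, and $\Phi$ is the transpose of $p^{-1}F$. The identity is the trace formula
of \cite{EL}. The first sequence in (3) also uses crystalline base change along
$k_n/\FF$.

\begin{remark}
This is the input on which \cite{LLTT,LLTTb} are built. Trihan and Vauclair
\cite{TV2} point out gaps in the proof of \cite[Proposition 5.13]{KT} and reprove
it, for odd $p$, at the level of \'etale sheaves on $C$. See \cite[\S4]{TV1} for
the compatibilities in towers. For $p=2$ we quote \cite{KT} as published, as do
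\cite{LLTT,LLTTb}.
\end{remark}

\subsection{The characteristic element}
For a cofinitely generated torsion $W$-module $M$, put
$M_\infty:=M\otimes_WW_\infty$.

\begin{lemma}\label{l:normal}
There is an isomorphism of $W[[\Gamma]]$-modules
$(M_\infty)^\vee\simeq M^\vee\otimes_{\ZZ_p}\La$, functorial in $M$. In particular,
$c(M_\infty)\doteq|M|$ if $M$ is finite.
\end{lemma}

\begin{proof}
Choose $e_n\in W_n$, compatible under traces, with $e_0=1$. By the normal basis
theorem, $W_n$ is free of rank one over the local ring $W[\Gamma_n]$. The element
$e_n$ is a generator, since its trace to $W$ is a unit. Send $f\in(M_\infty)^\vee$
to
\[
\Big(\sum_{\gamma\in\Gamma_n}f(-\otimes\gamma^{-1}e_n)\,\gamma\Big)_n
\in\varprojlim_nM^\vee[\Gamma_n]=M^\vee\otimes_{\ZZ_p}\La.\qedhere
\]
\end{proof}

Put $N^i:=\varinjlim N_n^i$. The next statement contains Theorems 1.5 and 1.6
of \cite{LLTT}.

\begin{proposition}\label{p:syn}
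The $(N^i)^\vee$ are finitely generated torsion $\La$-modules, and
\[
\cL_{A/L}\doteq q^{-\delta-g(\deg Z+\kappa-1)}\,\frac{c(N^1)}{c(N^0)\,c(N^2)}.
\]
\end{proposition}

\begin{proof}
Let $h_i$ and $f_i$ be the transposes of $\one\otimes1$ and of
$\one\otimes1-\varphi\otimes\sigma$. Both map $(M^i_{2,\infty})^\vee$ to
$(M^i_{1,\infty})^\vee$, and these modules are finitely generated by Lemma
\ref{l:normal}. By that lemma and Theorem \ref{t:KT}(1), $h_i$ is bijective over
$Q(\La)$ and
\[
\prod_i\ind(h_i)^{(-1)^i}
=\frac{|\coh^0(C,\Lie(\A)(-Z))|}{|\coh^1(C,\Lie(\A)(-Z))|}
=q^{-\delta-g(\deg Z+\kappa-1)}.
\]
The second equality is the Riemann--Roch theorem.

Write $f_ih_i^{-1}=1-\Psi$ on $V^i\otimes_{\QQ_p}Q(\La)$. This is a vector space
over $Q':=W\otimes_{\ZZ_p}Q(\La)$, a cyclic extension of $Q(\La)$ of degree $a$,
and $\Psi$ is $\sigma^{-1}$-linear. If we identify $M^i_1$ and $M^i_2$ up to isogeny
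by means of $\one$, then $\Psi$ is the transpose of $\varphi\otimes\sigma$. Since
$(\varphi\otimes\sigma)^a=\varphi^a\otimes\Fr_q$, the functoriality in Lemma
\ref{l:normal} gives $\Psi^a=\Fr_q\Phi^a$. After extending scalars from $Q(\La)$ to
$Q'$, the space splits into $a$ summands, indexed by $\Gal(Q'/Q(\La))$, which
$\Psi$ permutes cyclically. Hence
\[
{\det}_{Q(\La)}(1-\Psi)={\det}_{Q'}(1-\Psi^a)=Q_i(\Fr_q).
\]
This is non-zero, because $Q_i(0)=1$ and $\Fr_q$ is transcendental over $W[1/p]$.
So $f_i$ is bijective over $Q(\La)$.

The first sequence of Theorem \ref{t:KT}(3) gives exact sequences
\[
0\lr\Coker f_i\lr(N^i)^\vee\lr\Ker f_{i-1}\lr0 .
\]
Thus the $(N^i)^\vee$ are finitely generated and torsion, and
$\prod_i\ind(f_i)^{(-1)^{i+1}}\doteq\prod_ic(N^i)^{(-1)^{i+1}}$. By Lemma
\ref{l:ind}(2), $Q_i(\Fr_q)\doteq\ind(f_i)/\ind(h_i)$. Now take the alternating
product and apply Theorem \ref{t:KT}(2).
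\end{proof}

Since $N^1$ surjects onto $\Sel_{p^\infty}(A/L)$, the module $X_p(A/L)$ is finitely
generated and torsion. So is $X_p(A^t/L)$, because $A^t$ is also semistable.

\begin{lemma}\label{l:N2}
We have $c(N^2)\doteq\eta^\sharp$.
\end{lemma}

\begin{proof}
Put $B:=A^t(L)[p^\infty]$, $Y_n:=T_p\Sel_{p^\infty}(A^t/K_n)$ and
$\nu_n:=\Fr_q^{p^n}-1$. The group $B[\nu_n]=A^t(K_n)[p^\infty]$ is finite, and
Kummer theory gives exact sequences
\[
0\lr B[\nu_n]\lr\Sel_{\ZZ_p}(A^t/K_n)\lr Y_n .
\]
As $B$ is cofinitely generated over $\ZZ_p$, the group
$\coh^1(\Gamma^{(n)},B)=B/\nu_nB$ is finite too. So restriction embeds the $Y_n$,
as an increasing chain, in $T_p\Sel_{p^\infty}(A^t/L)$. This $\ZZ_p$-module is
finitely generated, because $X_p(A^t/L)$ is torsion. The chain is therefore
eventually constant. From that point on, corestriction $Y_{n+1}\to Y_n$ is
multiplication by $p$, so $\varprojlim Y_n=0$.

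It follows that $\varprojlim\Sel_{\ZZ_p}(A^t/K_n)=\varprojlim B[\nu_n]$, the
transition maps being the norms $\nu_{n+1}/\nu_n$. Replacing $B$ by its divisible
part $(T_pB\otimes\QQ_p)/T_pB$ changes this limit only by a finite group.
Multiplication by $\nu_n$ then identifies $B[\nu_n]$ with $T_pB/\nu_nT_pB$, and the
norms with the projections. The limit becomes $T_pB$. Its characteristic element is
$\eta$, since $A^t$ is isogenous to $A$. Finally, the pairing in Theorem
\ref{t:KT}(4) is $\Gamma$-invariant, so $c(N^2)\doteq\eta^\sharp$.
\end{proof}

\section{The semistable case}

\subsection{Interpolation and the Main Conjecture}

\begin{proof}[{\bf Proof of Theorem \ref{t:b}}]
Since $[v]=\Fr_q^{\deg v}$, we have $L_Z(A,\omega,s)=L_Z(\omega(\Fr_q)q^{-s})$. The
poles of $L_Z(t)\in\QQ(t)$ come from the $\ell$-adic groups $\coh^0_c$ and
$\coh^2_c$. These have weights $1$ and $3$, by Weil's theorem for a good fibre of
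$\A$. So there is no pole with $|t|=q^{-1}$. Hence $\omega(\cL_{A/L})$ is defined
and equals $L_Z(A,\omega,1)$.

The limit of the second sequence in Theorem \ref{t:KT}(3) gives
\[
\frac{c(N^1)}{c(N^0)}\doteq\frac{c_{A/L}}{\eta}
\prod_{v\in Z}c\big(\A(\FF_v\otimes_\FF k_\infty)[p^\infty]\big).
\]
Apply Lemma \ref{l:const} to $\A(\FF_v\otimes_\FF k)[p^\infty]$, which is induced
from the $\Gal(k/\FF_v)$-module $\A_v(k)[p^\infty]$. Neither the toric part nor the
component group of $\A_v$ contributes to the Tate module. So the characteristic
polynomial of $\Fr$ is $\prod(x^{\deg v}-\beta_{v,j})$, taken over the
$\beta_{v,j}$ which are $p$-adic units. For the remaining $j$, the element
$\beta_{v,j}-[v]$ is a unit. The factor at $v$ is therefore
$\prod_{j=1}^{2g(v)}(\beta_{v,j}-[v])$. Substituting this and Lemma \ref{l:N2} in
Proposition \ref{p:syn}, we obtain $\cL_{A/L}\doteq\star_{A,L}\,c_{A/L}$.
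\end{proof}

Theorems \ref{t:a} and \ref{t:b} together give Theorem \ref{t:main}.

\subsection{Comparison of normalizations}

\begin{corollary}\label{c:sym}
In both cases $c_{A/L}^\sharp\doteq c_{A/L}$. Hence Theorem \ref{t:main} also holds
when $\Gamma$ acts contragrediently on $X_p(A/L)$.
\end{corollary}

\begin{proof}
In case (a) this is visible in Theorem \ref{t:a}. In case (b), let $L(t)$ be the
complete $L$-function of $A$. Its local polynomial at $v\in Z$ is
\[
P_v(x)=\prod_{j=1}^{2g(v)}(1-\beta_{v,j}x)\prod_{j=1}^{g-g(v)}(1-\xi_{v,j}x),
\]
where the $\xi_{v,j}$ are roots of unity. Put $q_v:=q^{\deg v}$. The map
$\beta\mapsto q_v/\beta$ permutes the $\beta_{v,j}$, whose product is
$q_v^{g(v)}$. So $P_v([v]/q_v)\doteq q_v^{-g}\prod_j(\beta_{v,j}-[v])$, and Theorem
\ref{t:b} becomes (compare \cite[\S4]{LLSTT})
\[
c_{A/L}\doteq q^{\delta+g(\kappa-1)}\,\eta\,\eta^\sharp\,L(q^{-1}\Fr_q).
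\]
Grothendieck's functional equation says that $L(1/q^2t)=\pm(qt)^{m}L(t)$ for an
integer $m$. Thus the right-hand side is invariant under $\sharp$ up to a unit.
\end{proof}

\begin{remark}\label{r:norm}
The factor printed in \cite{LLTT} for case (b) has $[v]^{-1}$ in place of $[v]$, so
it is our $\star_{A,L}^\sharp$. By Corollary \ref{c:sym},
$\cL_{A/L}^\sharp\doteq\star_{A,L}^\sharp\,c_{A/L}$. The element $\cL_{A/L}^\sharp$
interpolates $L_Z(A,\omega^{-1},1)$, which is the twist by $\omega$ defined with
geometric Frobenius elements. This agrees with the contragredient appearing in
\cite[Theorem 1.1]{TV1}.
\end{remark}

\begin{thebibliography}{LLSTT}

\bibitem[BP]{BP} W.~Bley and C.~D.~Popescu, \emph{Geometric main conjectures in
function fields}, arXiv:2209.02440.

\bibitem[Ca]{Ca} B.~Cais, \emph{Iwasawa Dieudonn\'e theory of function fields},
arXiv:2207.02283.

\bibitem[Cr84]{Cr84} R.~Crew, \emph{Etale $p$-covers in characteristic $p$},
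Compositio Math. \textbf{52} (1984).

\bibitem[Cr87]{Cr87} R.~Crew, \emph{$L$-functions of $p$-adic characters and
geometric Iwasawa theory}, Invent. Math. \textbf{88} (1987).

\bibitem[De]{De} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture
Notes in Math. \textbf{302}, Springer, 1972.

\bibitem[EL]{EL} J.-Y.~\'Etesse and B.~Le Stum, \emph{Fonctions $L$ associ\'ees aux
$F$-isocristaux surconvergents I}, Math. Ann. \textbf{296} (1993).

\bibitem[GP]{GP} C.~Greither and C.~D.~Popescu, \emph{The Galois module structure of
$\ell$-adic realizations of Picard $1$-motives and applications}, Int. Math. Res.
Not. (2012); arXiv:1005.0661.

\bibitem[KT]{KT} K.~Kato and F.~Trihan, \emph{On the conjectures of Birch and
Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. \textbf{153} (2003).

\bibitem[LLSTT]{LLSTT} K.~F.~Lai, I.~Longhi, T.~Suzuki, K.-S.~Tan and F.~Trihan,
\emph{On the $\mu$-invariants of abelian varieties over function fields of positive
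characteristic}, Algebra Number Theory \textbf{15} (2021); arXiv:1909.00511.

\bibitem[LLTT]{LLTT} K.~F.~Lai, I.~Longhi, K.-S.~Tan and F.~Trihan, \emph{On the
Iwasawa Main conjecture of abelian varieties over function fields},
arXiv:1205.5945.

\bibitem[LLTTa]{LLTTa} K.~F.~Lai, I.~Longhi, K.-S.~Tan and F.~Trihan, \emph{The
Iwasawa main conjecture for constant ordinary abelian varieties over function
fields}, Proc. London Math. Soc. \textbf{112} (2016); arXiv:1406.6125.

\bibitem[LLTTb]{LLTTb} K.~F.~Lai, I.~Longhi, K.-S.~Tan and F.~Trihan, \emph{The
Iwasawa main conjecture for semistable abelian varieties over function fields},
Math. Z. \textbf{282} (2016); arXiv:1406.6128.

\bibitem[MW]{MW} B.~Mazur and A.~Wiles, \emph{Analogies between function fields and
number fields}, Amer. J. Math. \textbf{105} (1983).

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Arithmetic duality theorems}, Academic Press,
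1986.

\bibitem[Na]{Na} S.~Nakajima, \emph{Equivariant form of the
Deuring--\v{S}afarevi\v{c} formula for Hasse--Witt invariants}, Math. Z.
\textbf{190} (1985).

\bibitem[OT]{OT} T.~Ochiai and F.~Trihan, \emph{On the Selmer groups of abelian
varieties over function fields of characteristic $p>0$}, Math. Proc. Cambridge
Philos. Soc. \textbf{146} (2009); arXiv:0705.2608.

\bibitem[Tan]{Tan} K.-S.~Tan, \emph{Selmer groups over $\ZZ_p^d$-extensions},
Math. Ann. \textbf{359} (2014); arXiv:1205.3907.

\bibitem[TTT]{TTT} K.-S.~Tan, F.~Trihan and K.-W.~Tsoi, \emph{Iwasawa Main Conjecture
for ordinary semistable elliptic curves over global function fields},
arXiv:2603.11615.

\bibitem[Ta]{Ta} J.~Tate, \emph{Les conjectures de Stark sur les fonctions $L$
d'Artin en $s=0$}, Progr. Math. \textbf{47}, Birkh\"auser, 1984.

\bibitem[TV1]{TV1} F.~Trihan and D.~Vauclair, \emph{On the non commutative Iwasawa
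main conjecture for abelian varieties over function fields}, Doc. Math.
\textbf{24} (2019); arXiv:1702.04620.

\bibitem[TV2]{TV2} F.~Trihan and D.~Vauclair, \emph{A comparison theorem for
semi-abelian schemes over a smooth curve}, arXiv:1505.02942.

\bibitem[We]{We} A.~Weil, \emph{Basic number theory}, 2nd ed., Springer, 1973.

\end{thebibliography}
\end{document}
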